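\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}

\newenvironment{pf}{\par\medskip\noindent{\em Proof. }}{\hfill $\square$\par\medskip}
\newenvironment{pfof}[1]{\par\medskip\noindent{\em Proof of #1. }}{\hfill $\square$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}

\title{Limit groups are subgroup separable with optimal index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a limit group whose abelian subgroups have maximal rank $r$. We prove that a subgroup generated by words of total length $n$ is a retract of a subgroup of index $O(n^r)$, which can be chosen to omit any other elements of total length $n$. The bound is optimal for every $L$, and is linear for elementarily free groups. We also prove that every finitely generated subgroup of a hyperbolic limit group is virtually closed in the pro-free topology.
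\end{abstract}

\emph{Limit groups} are the finitely generated fully residually free groups. They include the \emph{elementarily free} groups, which are the finitely generated groups that first-order logic cannot tell apart from a non-abelian free group. A group is \emph{subgroup separable} if, for each finitely generated subgroup $H$ and each $g\notin H$, some subgroup of finite index contains $H$ and omits $g$. M.~Hall \cite{Ha} established this property for free groups and P.~Scott \cite{Sc} for surface groups. H.~Wilton proved it for elementarily free groups \cite{W1} and then for all limit groups \cite{W2}, where he also showed that $H$ is a retract of a subgroup of finite index.

How large must the index be? In a free group, J.~R.~Stallings' proof of Hall's theorem \cite{St} gives a bound that is linear in the total length of $g$ and the generators of $H$. For surface groups, P.~Patel \cite{Pa} gave a bound in terms of the length of $g$ and the convex core of $H$. For virtually compact special hyperbolic groups, M.~Hagen and Patel \cite{HP} gave a bound that is polynomial in the length of $g$ and exponential in the quasiconvexity constant of $H$. For limit groups, K.~Brown and O.~Kharlampovich \cite{BK}, extending work of L.~Louder, D.~B.~McReynolds and Patel \cite{LMP}, bounded the order of a separating quotient by a polynomial in the length of $g$. They also noted a linear bound for the index. Both of their bounds are for a fixed subgroup $H$, on which the constants depend.

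Our main theorem is uniform in $H$, and finds the exact order of growth for every limit group.

\begin{thm}[Theorem \ref{Main} and proposition \ref{Lower}]\label{A}
Let $L$ be a non-trivial limit group with a fixed finite generating set, and let $r$ be the largest rank of an abelian subgroup of $L$. There is a constant $\kappa$ with the following property. If $H=\langle h_1,\ldots,h_k\rangle$, if $g_1,\ldots,g_l\in L\sm H$, and if the $h_i$ and $g_j$ have total length at most $n\geq1$, then $H$ is a retract of a subgroup of index at most $\kappa n^r$ that contains none of the $g_j$.

The order $n^r$ is optimal, even if $l=1$ and no retraction is required.
\end{thm}

Hyperbolic limit groups, and in particular elementarily free groups, have $r=1$. They therefore satisfy the same linear bound as free groups. When $r>1$ and $H$ is held fixed, the linear bound of \cite{BK} is better as a function of $g$ alone.

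A different strengthening is proposed in \cite{W1}. A subgroup $H\subset K$ is \emph{closed in the pro-free topology} if for every $g\in K\sm H$ there is a homomorphism $f$ from $K$ to a free group with $f(g)\notin f(H)$. Wilton asks whether every finitely generated subgroup of a limit group is closed. A simple example shows that this fails, even for an elementarily free group. For hyperbolic limit groups, however, it is virtually true. Call $H\subset L$ \emph{full} if its intersection with each non-cyclic maximal abelian subgroup $P$ of $L$ is trivial or of finite index in $P$. If $L$ is hyperbolic then every subgroup is full.

\begin{thm}[Theorem \ref{Pro-free}]\label{B}
Every full, finitely generated subgroup of a limit group is closed in the pro-free topology on some subgroup of finite index.
\end{thm}

Neither fullness nor the passage to finite index can be omitted (examples \ref{Ex1} and \ref{Ex2}). The closest earlier result is in \cite{BK}: some finite-index subgroup embeds in a group built from $H$ by free products with $\Z$ and extensions of centralizers. There the centralizers of elements of $H$ may be extended, and example \ref{Ex2} shows that this can prevent $H$ from being closed.

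The proof of theorem \ref{A} owes its outline to \cite{W1} and \cite{W2}, which build on work of D.~Wise \cite{Wi}. From them we take the induction over extensions of centralizers, the idea of prescribing the elevations of a family of loops after pulling their ends apart, and the capping of unused circles by tori. The new point is that the loops can be closed up at linear cost. This rests on the strengthened Hanna Neumann inequality for limit groups, proved by S.~Fisher and I.~Morales \cite{FM} following Y.~Antol\'{\i}n and A.~Jaikin-Zapirain \cite{AJ} and \cite{BK}.

The paper is arranged as follows. Section \ref{S1} recalls the facts we need about limit groups and sets up the language of actions. Section \ref{S2} proves two estimates. Section \ref{S3} contains the technical result, which completes a finite piece of an action to a small finite action. Theorem \ref{A} is deduced in section \ref{S4}, and section \ref{S5} treats the pro-free topology.

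We use the main theorem of \cite{W2}, so we do not obtain a new proof of it. Our proof of theorem \ref{B} gives no bound on the index.

\section{Limit groups and their actions}\label{S1}

\subsection{Limit groups}

We use the following standard facts freely (see \cite{BF} and \cite{Da}). A limit group is torsion-free. Its maximal abelian subgroups are finitely generated and malnormal, and are the centralizers of their non-trivial elements. Two elements that do not commute generate a free group of rank two. A limit group is hyperbolic relative to its non-cyclic maximal abelian subgroups. Its finitely generated subgroups are relatively quasiconvex limit groups, and the intersection of two of them is finitely generated.

\begin{thm}[Wilton \cite{W2}]\label{Wilton}
Every finitely generated subgroup of a limit group is separable, and is a retract of a subgroup of finite index.
\end{thm}

Write $\bar\chi(H)=\max\{-\chi(H),0\}$. If $H$ is a limit group with $d$ generators then $\bar\chi(H)\leq d$, because $\bar\chi(H)$ is the first $L^2$-Betti number of $H$ \cite{BKo}.

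\begin{thm}[Fisher--Morales {\cite[corollary C]{FM}}]\label{HN}
If $H$ and $V$ are finitely generated subgroups of a limit group $G$ then
$$
\sum_{HtV\in H\backslash G/V}\bar\chi(t^{-1}Ht\cap V)\leq\bar\chi(H)\bar\chi(V).
$$
\end{thm}

\begin{defn}
An \emph{ICE group} is a group obtained from the trivial group by finitely many steps of the form
$$
G=G'*_CA,\qquad A=C\times E,
$$
where $E\neq1$ is finitely generated free abelian and $C=\langle c\rangle$ is trivial or an infinite cyclic maximal abelian subgroup of $G'$. The steps with $C=1$ come first and have $E\cong\Z$, so they merely build a free group. The number of steps is the \emph{height} of $G$.
\end{defn}

ICE groups are limit groups, and by a theorem of Kharlampovich and Myasnikov \cite{KM} every limit group embeds in one. (It is enough to extend cyclic centralizers, since all the extensions of a given centralizer can be made at once; see \cite[section 2]{BK}.)

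The Bass--Serre tree $T$ of $G=G'*_CA$ has vertices $gG'$ and $gA$ and edges $gC$. Since $C$ is malnormal in $G'$, no non-trivial element fixes a segment of length three. It follows that a maximal abelian subgroup of $G$ is conjugate to $A$, or to a maximal abelian subgroup of $G'$ that is not conjugate to $C$, or to $\langle w\rangle$ where
\begin{equation}\label{w}
w=g_1a_1\cdots g_ma_m,\qquad m\geq1,\quad g_i\in G'\sm C,\quad a_i\in A\sm C.
\end{equation}

\subsection{Spaces and embeddings}

A \emph{$G$-set} is a set with a right action of $G$. To keep track of retractions we carry along an auxiliary group $\Lambda$. A reader interested only in separability may take $\Lambda=1$.

\begin{defn}
A \emph{$G$-space} is a $G$-set $X$ with a commuting free left action of $\Lambda$. Subsets of $G$-spaces are assumed $\Lambda$-invariant, and maps between them $\Lambda$-equivariant. For $\Delta\subset X$ we write $\bar\Delta=\Lambda\backslash\Delta$. The \emph{size} $|\Delta|$ is the cardinality of $\bar\Delta$, and $\Delta$ is \emph{compact} if its size is finite.

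For $\Sigma\subset G$, a \emph{$\Sigma$-embedding} of $\Delta$ in a $G$-space is an injective map $\iota$ such that $\iota(xs)=\iota(x)s$ whenever $s\in\Sigma$ and $x,xs\in\Delta$.
\end{defn}

A limit group may have smaller abelian subgroups than the ICE group that contains it. The next definition allows us to exploit this.

\begin{defn}
Let $r\geq1$. A $G$-set $M$ has \emph{rank at most $r$} if its point stabilizers are finitely generated and have no abelian subgroups of rank greater than $r$. A $G$-space $X$ \emph{over $M$} is one equipped with a $G$-map $\bar X\to M$. A subset $\Delta$ \emph{lies over} $M_0\subset M$ if $\bar\Delta$ maps into $M_0$.
\end{defn}

When $G$ is a limit group, such an $M$ still has rank at most $r$ when the action is restricted to a finitely generated subgroup.

\section{Two estimates}\label{S2}

\subsection{Counting crossings}

\begin{lem}\label{Crossings}
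Let $P\neq Q$ be maximal abelian subgroups of a limit group $G$. Let $W$ be a $G$-set with finitely many orbits, and suppose that the stabilizers of a set of orbit representatives can be generated using $d$ elements in total. If $W_P\subset W$ is a union of $m$ orbits of $P$ and $W_Q\subset W$ is a union of $m'$ orbits of $Q$, then $W_P\cap W_Q$ has at most $d+m+m'$ points.
\end{lem}
\begin{pf}
Choose non-trivial $p\in P$ and $q\in Q$. They freely generate a subgroup $V$, and $\bar\chi(V)=1$. Let $I\subset W_P\cap W_Q$ be finite. By theorem \ref{Wilton}, $I$ injects into some finite quotient $G$-set of $W$. Choose $e>0$ so that $p^e$ and $q^e$ act trivially on this quotient.

Form a quotient $W'$ of $W$ by imposing the relation $xp^e=x$ for one point $x$ of each $P$-orbit in $W_P$, and $xq^e=x$ for one point of each $Q$-orbit in $W_Q$. Then $I$ injects into $W'$, and the stabilizers in $W'$ need at most $d+m+m'$ generators in total.

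As $P$ and $Q$ are abelian, each point of $I$ lies on a closed $p$-cycle and a closed $q$-cycle in $W'$. It is therefore a vertex of valence four in the core of the Schreier graph of its $V$-orbit. This core is a finite graph with no vertices of valence one, so it has at most $-\chi$ vertices of valence four. Hence the cardinality of $I$ is at most the sum of $\bar\chi$ over the stabilizers of the $V$-orbits in $W'$. By theorem \ref{HN}, that sum is at most $d+m+m'$.
\end{pf}

\subsection{Abelian groups}

The exponent $r$ enters only through the following lemma.

\begin{lem}\label{Abelian}
Let $P$ be finitely generated free abelian, $\Sigma\subset P$ finite, $M$ a $P$-set of rank at most $r$ and $M_1\subset M$ finite. There is a constant $\kappa$, independent of $\Lambda$, such that every compact subset $\Delta$ of a $P$-space over $M$ that lies over $M_1$ has a $\Sigma$-embedding in a $P$-space of size at most $\kappa|\Delta|^r$.
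\end{lem}
\begin{pf}
Write $P$ additively, and regard $\bar\Delta$ as a graph with edges labelled by $\Sigma$. We may treat its components separately, so assume that it is connected, with $m$ vertices. Fix $x\in\Delta$ and a spanning tree of $\bar\Delta$. For each vertex $y$ let $p_y\in P$ be the label of the tree path from $\bar x$ to $y$. The labels of closed paths at $\bar x$ form a subgroup $S$, generated by the labels of paths of length at most $2m$. The rule $x\cdot u=\phi(u)x$ defines a homomorphism $\phi:S\to\Lambda$.

It suffices to find a subgroup $P'\subset P$ of index $O(m^r)$ that has $S$ as a direct factor and contains no difference $p_y-p_{y'}$ with $y\neq y'$. For then $\phi$ extends to $P'$, and we let $Y$ be the quotient of $\Lambda\times P$ by the relations $(\lambda,u+p)\sim(\lambda\phi(u),p)$ for $u\in P'$. This is a $P$-space of size $[P:P']$, and $\lambda x\cdot p_y\mapsto[\lambda,p_y]$ is a $\Sigma$-embedding of $\Delta$ in $Y$.

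Let $R_0\supset S$ be the stabilizer of the image of $x$ in $M_1$. Write $P=R\oplus R'$, where $R\cong\Z^\rho$ contains $R_0$ with finite index, so $\rho\leq r$. We fix these choices once for each point of $M_1$. The $p_y$ lie in a fixed finite set of cosets of $R_0$. So there is a constant $e>0$ such that any difference $p_y-p_{y'}$ that lies in $R\oplus eR'$ lies in $R$. These differences, and our generators of $S$, have supremum norm at most $\kappa_0m$ for some constant $\kappa_0$.

Let $S$ have rank $\sigma$, and choose $\sigma$ independent generators. Choose a set $I$ of $\sigma$ coordinates on which their minor has largest absolute value, and let $D\subset R$ be spanned by the other coordinate vectors. Cramer's rule gives $\|u\|\leq\rho\|u_I\|$ for all $u\in S$, where $u_I$ is the projection to the coordinates in $I$. Let $N$ be the least integer greater than $(1+\rho)\kappa_0m$, and set
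$$
P'=S\oplus ND\oplus eR'.
$$
The minor is $O(m^\sigma)$, so $P'$ has index $O(m^\sigma N^{\rho-\sigma})=O(m^r)$. Suppose that $v=p_y-p_{y'}\in P'$. Then $v=u+Nv'$ with $u\in S$ and $v'\in D$. Since $u_I=v_I$, we have $\|Nv'\|\leq(1+\rho)\|v\|<N$. So $v'=0$. Thus $v\in S$ fixes $\bar x$, and $y=y'$.
\end{pf}

\section{From partial actions to finite actions}\label{S3}

We want to embed $n$ points of a $G$-space in a $G$-space of size $O(n^r)$. For the induction we need more: the orbits of finitely many abelian subgroups can be prescribed at will, provided that they are correct on a set of size $O(n)$.

\begin{thm}\label{Extension}
Let $G$ be an ICE group and $\Sigma\subset G$ a finite subset. Let $\cP$ be a finite set of pairwise non-conjugate subgroups, each maximal abelian or trivial, with finite generating sets $\Sigma_P$. Let $M$ be a $G$-set of rank at most $r$, and let $M_0\subset M$ be finite. Then there are a constant $\kappa$ and a finite set $M_1\subset M$ such that the following holds for every $\Lambda$.

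Let $X$ be a $G$-space over $M$, and let $\Delta\subset X$ have finite size $n$ and lie over $M_0$. Then there is a set $\Delta'$ with $\Delta\subset\Delta'\subset X$, of size at most $\kappa n$ and lying over $M_1$, with this property. Given compact $P$-spaces $Y_P$ and $\Sigma_P$-embeddings $\iota_P:\Delta'\to Y_P$ for $P\in\cP$, there exist:
\begin{enumerate}
\item a $G$-space $Z$ with $|Z|\leq\kappa\big(n^r+\sum_P|Y_P|\big)$;
\item a $\Sigma$-embedding $z:\Delta\to Z$;
\item injective $P$-maps $f_P:Y_P\to Z$ with $f_P\circ\iota_P=z$ on $\Delta$.
\end{enumerate}
\end{thm}

The proof occupies this section. Implied constants depend only on $G$, $\Sigma$, the $\Sigma_P$, $M$, $M_0$ and $r$. A set is \emph{controlled} if it has size $O(n)$ and lies over a finite set that depends only on these data.

\subsection{Reductions}

We begin with four observations.

\emph{The trivial subgroup can be ignored.} Given $Z$ for the other members of $\cP$, add the points of $Y_1\sm\iota_1(\Delta)$ to $Z$ as fixed points of $G$. In particular, the theorem holds for the trivial group.

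\emph{Members can be added to $\cP$.} If $P$ is a new member, lemma \ref{Abelian} supplies a space $Y_P$ of size $O(n^r)$.

\emph{The sets $\Sigma$ and $\Sigma_P$ can be replaced by any finite generating sets of $G$ and $P$.} Suppose that $\Sigma$ lies in a ball $B$ for the generating set $\hat\Sigma$. Then a $\hat\Sigma$-embedding of $\Delta B$ restricts to a $\Sigma$-embedding of $\Delta$. The same remark applies to $\Delta'$ and $\Sigma_P$.

\emph{Members of $\cP$ can be conjugated.} Suppose the theorem holds with $P'=g^{-1}Pg$ in place of $P$. Apply it to $\Delta\cup\Delta g$ and $\Sigma\cup\{g\}$, obtaining a set $\Delta''$, and put $\Delta'=\Delta''\cup\Delta''g^{-1}$. Regard $Y_P$ as a $P'$-space by conjugation, and embed $\Delta''$ in it by $x\mapsto\iota_P(xg^{-1})$. Then take $f_P(y)=f_{P'}(y)g^{-1}$.

\medskip
We now argue by induction on height. Let $G=G'*_CA$ with $A=C\times E$, and assume the theorem for $G'$. By the observations above we may suppose that
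$$
\cP=\{A\}\sqcup\cP_e\sqcup\cP_h.
$$
Here the members of $\cP_e$ are maximal abelian subgroups of $G'$ not conjugate to $C$. Each member of $\cP_h$ is generated by an element $w$ of the form (\ref{w}), with $\Sigma_{\langle w\rangle}=\{w\}$. We may also suppose that $\Sigma=\Sigma'\cup\Sigma_A$, where $\Sigma'\subset G'$ contains every syllable $g_i$ of every $w$, and $\Sigma_A$ contains $c$ and every syllable $a_i$.

Write $C^k=\langle c^k\rangle$. The $C$-space $O_k=\Lambda\times C/C^k$ is called a \emph{$k$-circle}. If $C=1$ it is just $\Lambda$. Our first use of the inductive hypothesis provides pieces that join circles of different lengths.

\begin{lem}\label{Connectors}
For each $g\in G'\sm C$ there is a $k_0$ with the following property. For all $k,k'\geq k_0$ there is a $G'$-set $\Omega(g,k,k')$ with $O(k+k')$ points, containing a point $\omega$ such that $\omega C$ and $\omega gC$ are distinct orbits, isomorphic to $C/C^k$ and $C/C^{k'}$ respectively.
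\end{lem}
\begin{pf}
Apply theorem \ref{Extension} to $G'$, with $\Lambda=1$, $X=M=G'$, $\cP=\{C\}$, $\Sigma=\{g\}$ and $\Delta=\{1,g\}$. The resulting set $\Delta'$ is finite, and $1$ and $g$ lie in different components of its graph of $c$-edges. For $k_0$ large, embed the component of $1$ in $C/C^k$, the component of $g$ in $C/C^{k'}$, and each other component in its own copy of $C/C^{k_0}$. Let $Y_C$ be the disjoint union of these, and take $\Omega=Z$ and $\omega=z(1)$.
\end{pf}

Fix one $k_0\geq1$ that works for all the syllables $g_i$. We call $\Lambda\times\Omega(g,k,k')$ a \emph{connector}.

\subsection{States and lines}

Index the pairs $(g_j,a_j)$ that occur in all the words $w$ by a finite set $J$. Let $j_w$ be the first index of $w$, and let $j^+$ be the index that follows $j$ cyclically in its word. A \emph{state} of a $G$-set $W$ is a pair $(x,j)\in W\times J$. Its \emph{endpoints} are the \emph{initial point} $x$ and the \emph{terminal point} $xg_j$. The states are permuted by
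$$
\tau(x,j)=(xg_ja_j,j^+).
$$
A state $(x,j)$ of $G$ itself determines the path $xA$, $xG'$, $xg_jA$ of length two in $T$. The paths of a $\tau$-orbit in $G\times J$ fit together to form a geodesic line. If the orbit contains $(x,j_w)$, this line is the axis of $xwx^{-1}$.

\begin{lem}\label{Overlap}
There is an integer $\ell\geq2$ such that, if the lines of two $\tau$-orbits in $G\times J$ share a segment of length $2\ell-1$, then the orbits are equal.
\end{lem}
\begin{pf}
Let the lines be the axes of $h=xwx^{-1}$ and $h'=x'w'x'^{-1}$. If they overlap by at least three more than the sum of the translation lengths, then a commutator of $h^{\pm1}$ and $h'^{\pm1}$ fixes a segment of length three, and so is trivial. The maximal abelian subgroups $\langle h\rangle$ and $\langle h'\rangle$ then coincide. Hence $w=w'$, and $x^{-1}x'\in\langle w\rangle$ by malnormality.
\end{pf}

Let $\Theta\subset X$ be compact. Define $U=U(\Theta)$ to be the $G$-set generated by $\Theta$, subject to all the relations $xs=y$ that hold in $X$ with $x,y\in\Theta$ and
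$$
s\in\Sigma\cup A\cup\bigcup_{P\in\cP_e}P.
$$
There is a natural map $U\to X$. So $U$ is a $G$-space over $M$, and we may regard $\Theta$ as a subset of $U$. A state of $U$ is \emph{visible} if both of its endpoints lie in $\Theta A\subset U$.

Identify a $G$-orbit in $\bar U$ with $H\backslash G$. Let $T_0\subset T$ be the union of the closed edges $xC$ with $Hx\in\bar\Theta$. Any two such $x$ are joined by a chain of defining relations, each with $s\in G'\cup A$. So $T_0$ is an $H$-invariant subtree. A vertex $xA$ lies in $T_0$ exactly when $Hx\in\bar\Theta A$.

\begin{lem}\label{Visible}
The space $U$ has the following properties.
\begin{enumerate}
\item For $P\in\cP_e\cup\{A\}$, the subset $\Theta P\subset U$ injects into $X$.
\item If $s$ and $\tau^ks$ are visible then so is $\tau^is$ for $0\leq i\leq k$.
\item The set of visible states has size $O(|\Theta|)$. If $\Theta$ is controlled then so is this set.
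\end{enumerate}
\end{lem}
\begin{pf}
If $xp$ and $yq$ have the same image in $X$, where $x,y\in\Theta$ and $p,q\in P$, then $xpq^{-1}=y$ is a defining relation. This proves 1, and 2 holds because $T_0$ is convex.

The $G$-set $\bar U$ is defined by $O(|\Theta|)$ relations. Indeed, for each $P\in\cP_e\cup\{A\}$ and each $P$-orbit of $\bar X$ that meets $\bar\Theta$, we need only relations joining one of its points in $\bar\Theta$ to the others, together with generators for the stabilizer in $P$ of that point. So the stabilizers in $\bar U$ need $O(|\Theta|)$ generators in total.

The state $(x,j)$ is visible when $x\in\Theta A\cap\Theta Ag_j^{-1}$. Now $\bar\Theta A$ is a union of at most $|\Theta|$ orbits of $A$, and $\bar\Theta Ag_j^{-1}$ is a union of at most $|\Theta|$ orbits of $g_jAg_j^{-1}\neq A$. Lemma \ref{Crossings} gives the bound on the size. Finally, suppose that $\Theta$ lies over a finite set $M_2$. Then $x$ lies over $M_2A\cap M_2Ag_j^{-1}$, which is finite by lemma \ref{Crossings} applied to $M_2G$.
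\end{pf}

\subsection{Closing short gaps}

Call the states in $\Delta\times J\subset X\times J$ \emph{marked}. From now on $\Theta$ will contain $\Delta$ and the endpoints of all marked states. A marked state $s$ then has a canonical lift $\hat s$ to $U$, which is visible. Put
$$
\alpha(s)=\sup\{i\geq0\mid\tau^i\hat s\text{ is visible}\},\qquad
\beta(s)=\sup\{i\geq0\mid\tau^{-i}\hat s\text{ is visible}\}.
$$
Let $k(s)\leq\infty$ be the least $k\geq1$ for which $\tau^ks$ is marked. If $k(s)$ is finite then $s'=\tau^{k(s)}s$ is the \emph{successor} of $s$. Say that $s$ is \emph{settled} if it has a successor $s'$ and $\tau^{k(s)}\hat s=\hat s'$ in $U$.

The next lemma is the reason that the bound is linear. A gap may be far from $\Delta$, but it can be closed with a bounded number of new points, and only $O(n)$ gaps ever need closing.

\begin{lem}\label{Gaps}
There is a controlled choice of $\Theta$ such that every unsettled marked state $s$ with a successor $s'$ satisfies
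\begin{equation}\label{gap}
k(s)>\alpha(s)+\beta(s')+2\ell+1.
\end{equation}
\end{lem}
\begin{pf}
Start with $\Delta$ and the endpoints of the marked states. Suppose that an unsettled $s$ violates (\ref{gap}), and put $k=k(s)$. Choose $0\leq i\leq i'\leq k$ with
$$
i\leq\alpha(s),\qquad k-i'\leq\beta(s'),\qquad i'-i\leq2\ell+1.
$$
Add to $\Theta$ the endpoints of the states $\tau^is,\ldots,\tau^{i'}s$ of $X$, with their $\Lambda$-translates. The old space $U$ maps to the new one. So visible states remain visible and settled states remain settled.

In the new $U$, the initial point of $\tau^i\hat s$ lies in $\Theta A$, and its image in $X$ lies in $\Theta$. By part 1 of lemma \ref{Visible}, it is that point of $\Theta$. The same is true of the initial point of $\tau^{i'-k}\hat s'$. The defining relations labelled $g_j$ and $a_j$ lead from the first of these states to the second in $i'-i$ steps. Hence $\tau^k\hat s=\hat s'$, and $s$ is now settled.

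There are $n|J|$ orbits of marked states under $\Lambda$. So the process stops after at most $n|J|$ steps, each of which increases $|\Theta|$ by at most $4\ell+4$. Each state that we use lies over a finite $\tau$-segment of $M\times J$ with both ends in $M_0\times J$. The union of all such segments is finite, so $\Theta$ is controlled.
\end{pf}

Fix this $\Theta$. If $\alpha(s)=\infty$ then, by part 3 of lemma \ref{Visible}, the $\tau$-orbit of $\hat s$ is periodic modulo $\Lambda$. So $s$ has a successor, and is settled by (\ref{gap}). In the same way, if $\beta(s')=\infty$ then $s'$ is the successor of a settled state. We can therefore define $S\subset X\times J$ to be the union of the following finite pieces:
\begin{enumerate}
\item $\{\tau^is\mid0\leq i<k(s)\}$, for each settled marked state $s$;
\item $\{\tau^is\mid0\leq i\leq\alpha(s)+\ell\}$, for each unsettled marked state $s$;
\item $\{\tau^{-i}s\mid1\leq i\leq\beta(s)+\ell\}$, for each marked state $s$ that is not the successor of a settled state.
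\end{enumerate}
The last $\ell$ states of a piece of type 2 form a \emph{tail}, and the last of them is a \emph{forward end}. The first $\ell$ states of a piece of type 3 also form a tail, and the first of them is a \emph{backward end}.

By (\ref{gap}) the pieces are disjoint, and at least one state outside $S$ separates a forward end from the next backward end. Thus, for $t\in S$, we have $\tau t\notin S$ exactly when $t$ is a forward end, and $\tau^{-1}t\notin S$ exactly when $t$ is a backward end.

Define $\sigma:S\to U\times J$ on each piece by $\sigma(\tau^is)=\tau^i\hat s$. This is a section of the map to $X\times J$, so it is injective. We have $\sigma(\tau t)=\tau\sigma(t)$ whenever $t,\tau t\in S$. By part 2 of lemma \ref{Visible}, $\sigma(t)$ is visible unless $t$ lies in a tail. So $S$ is controlled, and so is
$$
\Delta_1=\Theta\cup\{\text{endpoints of states in }\sigma(S)\}\subset U.
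$$
The \emph{tip} of a forward end $t$ is the terminal point of $\sigma(t)$. The tip of a backward end $t$ is the initial point of $\sigma(t)$.

\begin{lem}\label{Tips}
Let $y$ be a tip. Then $\Lambda yA$ is disjoint from $\Theta A$, is a free orbit of $\Lambda\times A$, and meets $\Delta_1$ only in $\Lambda y$. Ends in different $\Lambda$-orbits have tips in different $\Lambda$-orbits.
\end{lem}
\begin{pf}
Identify the $G$-orbit of $\bar y$ with $H\backslash G$, and lift the $\sigma$-image of the tail of $y$ to $G\times J$. It traces a geodesic of length $2\ell$ in $T$, from an $A$-vertex of $T_0$ to the $A$-vertex $v$ that corresponds to $y$. The second $A$-vertex on this geodesic is not in $T_0$. So the geodesic contains the shortest path $\gamma$ from $T_0$ to $v$, and $\gamma$ has length at least $2\ell-1\geq3$. In particular $y\notin\Theta A$. The stabilizer of $v$ in $H$ fixes $\gamma$, and so is trivial. Hence $A$ acts freely on $\bar yA$, and $\Lambda\times A$ acts freely on $\Lambda yA$.

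Let $y'\in\Delta_1\cap\Lambda yA$. As $y'\notin\Theta A$, it is an endpoint of a state in the $\sigma$-image of some tail. Lift this tail so that $y'$ corresponds to $v$. The lift passes through $v$, so it too contains $\gamma$. By lemma \ref{Overlap}, the two lifted tails lie in the same $\tau$-orbit. The visible states of that orbit form an interval. The orbit thus contains at most one tail on each side of this interval, and the two sides have no vertex outside $T_0$ in common. So the lifted tails coincide. Therefore $y'\in\Lambda y$ and, as $\sigma$ is injective, the two tails agree modulo $\Lambda$.
\end{pf}

\subsection{Applying the inductive hypothesis}

Regard $U$ as a $G'$-space. Apply theorem \ref{Extension} to $\Delta_1\subset U$, with the set $\Sigma'$, the family $\cP_e\cup\{C\}$ and $\Sigma_C=\{c\}$. We obtain a controlled set $\Delta_1'\subset U$.

If the index of a state $t$ belongs to the word $w$, take the least $i\geq0$ such that $\tau^{-i}t$ has index $j_w$. Call the initial point of $\tau^{-i}t$ the \emph{base} of $t$. A state is determined by its base and its index. We define
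$$
\Delta'=(\text{image of }\Delta_1'\text{ in }X)\cup\{\text{bases of states in }S\cup\tau S\}.
$$
This set is controlled. Suppose now that we are given embeddings $\iota_P:\Delta'\to Y_P$ as in the theorem.

Let $P\in\cP_e$. By part 1 of lemma \ref{Visible}, $\iota_P$ induces a $\Sigma_P$-embedding of $\Delta_1'\cap\Theta P$ in $Y_P$. Lemma \ref{Abelian} embeds $\Delta_1'\sm\Theta P$ in a $P$-space of size $O(n^r)$. Let $Y_P^+$ be the disjoint union of this space and $Y_P$. As $\Theta P$ is $P$-invariant, we have a $\Sigma_P$-embedding $\Delta_1'\to Y_P^+$.

Let $U_{\rm tip}$ be the union of the $A$-orbits of the tips. In the same way we obtain a $\Sigma_A$-embedding of $\Delta_1'\sm U_{\rm tip}$ in an $A$-space $Y_A^+\supset Y_A$ of size $|Y_A|+O(n^r)$.

By lemma \ref{Tips}, $\Lambda\times C$ acts freely on $U_{\rm tip}$. Consider the graph of $c$-edges on the quotient of $\Delta_1'\cap U_{\rm tip}$ by $\Lambda$. Its components are paths, or single vertices if $C=1$. Embed the pre-image of a component with $m$ vertices in its own $k$-circle, where $k=\max\{m,k_0\}$. These numbers $k$ have sum $O(n)$, and tips in different $\Lambda$-orbits lie on different circles. Let $Y_C$ be the disjoint union of these circles and $Y_A^+$. We have a $\{c\}$-embedding $\Delta_1'\to Y_C$.

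The inductive hypothesis now provides a $G'$-space $Z_0$ of size $O(n^r+\sum_P|Y_P|)$ and a $\Sigma'$-embedding $z_0:\Delta_1\to Z_0$. The space $Z_0$ contains $Y_C$ and the $Y_P^+$ for $P\in\cP_e$, compatibly with $z_0$.

\subsection{Closing up the lines}

It remains to realize the spaces $Y_{\langle w\rangle}$ and to make $A$ act. Let $\cY$ be the set of pairs $(y,j)$, where $\langle w\rangle\in\cP_h$, $y\in Y_{\langle w\rangle}$ and $j$ is an index of $w$. Define a permutation $\tau$ of $\cY$ by $\tau(y,j)=(y,j^+)$, except that $\tau(y,j)=(yw,j_w)$ when $j^+=j_w$.

Send a state $t\in S\cup\tau S$ with base $x$ and index $j$ to $(\iota_{\langle w\rangle}(x),j)$. This map is injective, and commutes with $\tau$ on $S$. So we may regard $S$ as a subset of $\cY$. It is still true in $\cY$ that $\tau$ leaves $S$ exactly at the forward ends and enters $S$ exactly at the backward ends.

A \emph{junction} is a pair $(t,\tau t)$ in $\cY$ whose terms are not both in $S$. If one term is in $S$ then it is an end, whose tip lies on a $k$-circle, and we give the junction \emph{weight} $k$. All other junctions have weight $k_0$. Modulo $\Lambda$, the total weight is $O(n+|\cY|)$.

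We now assign to each $t\in\cY$, of index $j$ say, two points $\In(t)$ and $\Out(t)=\In(t)g_j$ of a $G'$-space. If $t\in S$, they are the images under $z_0$ of the initial and terminal points of $\sigma(t)$. For each $\Lambda$-orbit in $\cY\sm S$, choose a representative $t$, and let $k$ and $k'$ be the weights of $(\tau^{-1}t,t)$ and $(t,\tau t)$. Take a new connector $\Lambda\times\Omega(g_j,k,k')$, and put $\In(\lambda t)=(\lambda,\omega)$.

At a junction $(t,\tau t)$ of weight $k$, the orbits of $\Out(t)$ and $\In(\tau t)$ under $\Lambda\times C$ are both $k$-circles. As the junction runs over a set of representatives for the $\Lambda$-orbits, all these circles are distinct, and they are disjoint from $Y_A^+$.

Fix a finite-index subgroup $E_0\subset E$ such that no $a_j$ lies in $C\times E_0$. For each representative junction $(t,\tau t)$, of weight $k$ and with $t$ of index $j$, consider the $A$-space
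$$
N_t=\Lambda\times A/(C^k\times E_0).
$$
As a $C$-space it is a union of $[E:E_0]$ disjoint $k$-circles. Identify the circle through $(1,1)$ with the circle through $\Out(t)$, matching these two points. Identify the circle through $(1,a_j)$, which is a different one, with the circle through $\In(\tau t)$ in the same way. Identify each remaining circle of $N_t$ with the $k$-circle through $(1,\omega)$ in a further new connector $\Lambda\times\Omega(g_j,k,k_0)$.

\begin{pfof}{theorem \ref{Extension}}
Let $Z$ be the disjoint union of $Z_0$ and all the connectors. It is a $G'$-space, and by lemma \ref{Connectors} its size is $O(n^r+\sum_P|Y_P|)$. It contains $Y_A^+$ and the $N_t$ as disjoint $C$-invariant subsets. Let $A$ act on these subsets as it already does, and on the rest of $Z$ through the projection $A\to C$. The actions of $G'$ and $A$ agree on $C$, so $Z$ is a $G$-space.

By lemma \ref{Tips}, $\Delta$ is disjoint from $U_{\rm tip}$. So the restriction $z$ of $z_0$ to $\Delta$ is a $\Sigma_A$-embedding as well as a $\Sigma'$-embedding. For $P\in\cP_e\cup\{A\}$, let $f_P$ be the inclusion $Y_P\subset Y_P^+\subset Z$.

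We claim that $\Out(t)a_j=\In(\tau t)$ for every $t\in\cY$ of index $j$. At a junction this holds by construction. Otherwise $t,\tau t\in S$. Let $x$ be the terminal point of $\sigma(t)$, so that $xa_j$ is the initial point of $\sigma(\tau t)$. Both points lie in $\Delta_1$ and $a_j\neq1$, so by lemma \ref{Tips} they do not lie in $U_{\rm tip}$. On $\Delta_1\sm U_{\rm tip}$ the map $z_0$ is a $\Sigma_A$-embedding in $Y_A^+$, and the claim follows.

Therefore $f_{\langle w\rangle}(y)=\In(y,j_w)$ defines a $\langle w\rangle$-map $Y_{\langle w\rangle}\to Z$. It is injective, because $\sigma$ and $z_0$ are injective and different $\Lambda$-orbits in $\cY\sm S$ use different connectors. For $x\in\Delta$, the pair $(\iota_{\langle w\rangle}(x),j_w)$ is the marked state $(x,j_w)\in S$. So $f_{\langle w\rangle}(\iota_{\langle w\rangle}(x))=z(x)$, as required.
\end{pfof}

\section{The optimal index}\label{S4}

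In this section $L$ is a non-trivial limit group, $\Sigma$ is a finite generating set, and $r$ is the largest rank of an abelian subgroup of $L$. Embed $L$ in an ICE group $G$. The $G$-set $M=L\backslash G$ has rank at most $r$. Let $M_0$ consist of the trivial coset.

\begin{thm}\label{Main}
There is a constant $\kappa$ with the following property. Suppose that $H=\langle h_1,\ldots,h_k\rangle\subset L$, that $g_1,\ldots,g_l\in L\sm H$, and that the $h_i$ and $g_j$ have total length at most $n\geq1$. Then there is a subgroup $K\subset L$ of index at most $\kappa n^r$ that contains $H$, retracts onto $H$, and contains no $g_j$.
\end{thm}
\begin{pf}
Take $\Lambda=H$, acting on $X=G$ by left multiplication. Then $X$ is a $G$-space over $M$. Choose shortest words for the $h_i$ and $g_j$, and let $\Delta$ be the union of the cosets $Hu$, where $u$ runs over their prefixes, including the empty one. Then $\Delta$ lies over $M_0$ and $|\Delta|\leq n+1$. Theorem \ref{Extension}, with $\cP$ empty, gives a $\Sigma$-embedding $z$ of $\Delta$ in a $G$-space $Z$ of size $O(n^r)$. The constant does not depend on $H$.

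Put $o=z(1)$ and $K=\{g\in L\mid og\in Ho\}$. This is the stabilizer in $L$ of a point of $\bar Z$, so it has index at most $|Z|$. The rule $og=\rho(g)o$ defines a homomorphism $\rho:K\to H$. Following the word for $h_i$ shows that $oh_i=z(h_i)=h_io$. So $H\subset K$ and $\rho$ is a retraction. Similarly $og_j=z(g_j)$, and this is not in $Ho=z(H)$ because $z$ is injective.
\end{pf}

The same argument gives a quantitative form of Scott's criterion \cite{Sc}. It says that a finite piece of any cover embeds in a cover of small degree.

\begin{cor}
Any $n$ points of any $L$-set have a $\Sigma$-embedding in an $L$-set with $O(n^r)$ points. If $L$ is elementarily free then $O(n)$ points suffice.
\end{cor}
\begin{pf}
An $L$-set $W$ is the fibre over $M_0$ of the induced $G$-set $W\times_LG\to M$. Apply theorem \ref{Extension} with $\Lambda=1$ and $\cP$ empty. Abelian subgroups of elementarily free groups are cyclic \cite{W1}, so they have $r=1$.
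\end{pf}

\begin{prop}\label{Lower}
For every $m\geq2$ there are $h_1,\ldots,h_r,g\in L$, of total length $O(m)$, such that $g\notin H=\langle h_1,\ldots,h_r\rangle$ and every subgroup that contains $H$ but not $g$ has index greater than $m^r/2$.
\end{prop}
\begin{pf}
Let $e_1,\ldots,e_r$ be a basis for an abelian subgroup $P$ of rank $r$, written additively. Choose a prime $p$ with $m^r/2<p\leq m^r$, and write $p=\sum_{i=1}^rd_im^{i-1}$ with $0\leq d_i\leq m$. Put $h_i=me_i-e_{i+1}$ for $i<r$, put $h_r=\sum_id_ie_i$, and let $g=e_1$. Then $P/H$ is cyclic of order $p$, generated by $g$. A subgroup that contains $H$ but not $g$ meets $P$ in exactly $H$, and so has index at least $p$.
\end{pf}

\section{The pro-free topology}\label{S5}

\subsection{Two examples}

\begin{ex}\label{Ex1}\rm
The group $L=\langle a,b,c,d\mid a^2b^2c^2d^2\rangle$ is the fundamental group of a closed surface of Euler characteristic $-2$, so it is elementarily free \cite{Se}. Let $H$ be the kernel of the map $\epsilon:L\to\Z/2$ that is non-zero on $a$ and zero on $b$, $c$ and $d$. The class of $abcd$ is torsion in $H_1(L)$ and $\epsilon(abcd)\neq0$. So $\epsilon$ does not factor through a free group. It follows that $f(H)=f(L)$ for every homomorphism $f$ to a free group, and $H$ is not closed.
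\end{ex}

\begin{ex}\label{Ex2}\rm
Let $w=[a,b]$, let $L=\langle a,b,t\mid[t,w]\rangle$, and let $H=\langle a,b\rangle$, which is not full. A finite-index subgroup $K\supset H$ contains some $t^m$ with $m>0$, and hence contains
$$
g=t^mawa^{-1}t^{-m}\notin H.
$$
Let $f$ map $K$ to a free group. If $f(w)=1$ then $f(g)=1$. Otherwise $f(w)$ is a non-trivial commutator, so it is not a proper power \cite{Sch}. Then $f(t^m)\in\langle f(w)\rangle$, and again $f(g)\in f(H)$. So $H$ is closed in no subgroup of finite index.
\end{ex}

\subsection{Residual free factors}

Hall's theorem in its strong form makes $H$ a free factor of a finite-index subgroup. We will prove the following analogue for limit groups.

\begin{defn}
A subgroup $H\subset K$ is a \emph{residual free factor} if, for every finite $S\subset K\sm H$, there are a finitely generated free group $F$ and a homomorphism $f:K\to H*F$ that is the identity on $H$ and sends $S$ outside $H$.
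\end{defn}

Such an $f$ can be chosen to kill none of a given finite set of non-trivial elements. The property passes to subgroups of $K$ that contain $H$. We will use the following remark several times.
\begin{itemize}
\item[($*$)] If $x\in(H*F)\sm H$ and $\phi:H\to H_1$ kills no $H$-syllable of $x$, then $\phi*\mathrm{id}:H*F\to H_1*F$ sends $x$ outside $H_1$.
\end{itemize}
Taking $H_1$ to be free shows that a limit group that is a residual free factor of $K$ is closed in the pro-free topology on $K$.

\begin{lem}\label{Operations}
Residual free factors have the following properties.
\begin{enumerate}
\item If $H$ is a residual free factor of $H'$, and $H'$ of $K$, then $H$ is a residual free factor of $K$.
\item If $H_0\subset H$ and $H_0$ is a residual free factor of $K_0$, then $H$ is a residual free factor of $H*_{H_0}K_0$.
\item Let $H$ be a finitely generated residual free factor of a limit group $K_0$. Let $\langle c\rangle$ be a maximal abelian subgroup of $K_0$, and suppose that no conjugate of $c$ lies in $H$. If $E$ is finitely generated free abelian, then $H$ is a residual free factor of $K=K_0*_{\langle c\rangle}(\langle c\rangle\times E)$.
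\end{enumerate}
\end{lem}
\begin{pf}
Part 1 follows from ($*$). For part 2, choose $K_0\to H_0*F$ so that the syllables from $K_0\sm H_0$ of the given elements are sent outside $H_0$. The induced map to $H*_{H_0}(H_0*F)=H*F$ preserves their reduced forms.

For part 3, let $S\subset K\sm H$ be finite. Write each $s\in S\sm K_0$ as
$$
s=g_0e_1g_1\cdots e_kg_k,
$$
where $k\geq1$, $e_i\in E\sm1$, $g_i\in K_0$, and $[g_i,c]\neq1$ for $0<i<k$. Choose $f:K_0\to H*F$ to send $S\cap K_0$ and all the elements $g_0cg_0^{-1}$ outside $H$, and to kill none of these commutators. Choose $\psi:E\to\Z$ non-zero on all the $e_i$. Extend $f$ to a map $f_N$ on $K$ by $f_N(e)=f(c)^{N\psi(e)}$.

By ($*$), there is a map $\phi$ from $H$ to a free group $F_1$ such that $\theta=(\phi*\mathrm{id})\circ f$ sends each $g_0cg_0^{-1}$ outside $F_1$ and kills none of the commutators. The image of $f_N(s)$ in the free group $F_1*F$ is
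$$
\theta(g_0)\theta(c)^{N\psi(e_1)}\theta(g_1)\cdots\theta(c)^{N\psi(e_k)}\theta(g_k).
$$
Since $\theta(g_i)$ does not commute with $\theta(c)$ for $0<i<k$, the cancellation between the powers of $\theta(c)$ is bounded independently of $N$ (this is G.~Baumslag's argument \cite{Ba}). So as $N\to\infty$ these words converge to an end fixed by $\theta(g_0cg_0^{-1})$. That element is not in $F_1$, so the end involves a letter of $F$. Hence $f_N(s)\notin H$ for large $N$.
\end{pf}

\subsection{Full subgroups}

We need a combination theorem, which we state only for limit groups. Its use to build full subgroups follows J.~Manning and E.~Mart\'{\i}nez-Pedroza \cite{MMP}.

\begin{thm}[Mart\'{\i}nez-Pedroza {\cite[theorem 1.1]{MP}}]\label{Combination}
Let $Q$ be a finitely generated subgroup of a limit group $G$, and let $P$ be a non-cyclic maximal abelian subgroup of $G$. There is a finite subset of $P\sm Q$ such that, for every subgroup $R$ that avoids it and satisfies $Q\cap P\subset R\subset P$, we have $\langle Q,R\rangle=Q*_{Q\cap P}R$. Moreover, the intersection of $\langle Q,R\rangle$ with any non-cyclic maximal abelian subgroup of $G$ is conjugate in $\langle Q,R\rangle$ into $Q$ or $R$.
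\end{thm}

In particular, suppose that $D_0\subset P$ meets $Q$ trivially. Then the theorem applies to $R=(Q\cap P)\times D$ for some finite-index subgroup $D\subset D_0$.

\begin{prop}\label{ICE case}
A full, finitely generated subgroup $H$ of an ICE group $G$ is a residual free factor of a subgroup of finite index.
\end{prop}
\begin{pf}
We use induction on height. If $G$ is free, this is Hall's theorem \cite{Ha}, \cite{St}. So let $G=G'*_CA$ with $C$ infinite cyclic. Choose an $H$-invariant subtree $T_0\subset T$ that contains an edge and has finite quotient. As $H$ is full, the stabilizer in $H$ of each $A$-vertex is trivial or has finite index in the stabilizer in $G$.

Apply theorem \ref{Combination} in turn to the orbits of $A$-vertices of $T_0$ whose stabilizers are still trivial. We obtain a full subgroup $H'=H*D_1*\cdots*D_s$, with each $D_i$ free abelian, in which every $A$-vertex of $T_0$ has a stabilizer of finite index in its $G$-stabilizer. By parts 1 and 2 of lemma \ref{Operations}, $H$ is a residual free factor of $H'$. So it suffices to prove the proposition for $H'$.

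The set $H'T_0$ is connected, because $H'$ is generated by $H$ and by elements that fix vertices of $T_0$. Let $T_1$ be the tree obtained by adding all the edges at its $A$-vertices. Then $H'\backslash T_1$ is a finite graph of groups for $H'$. In the $G$-set $W=H'\backslash G$, its $A$-vertices are finite $A$-orbits, with union $W_A$ say. Its edges are the $C$-orbits in $W_A$, and its other vertices are $G'$-orbits $W_v$.

The stabilizer $H'_v\subset G'$ of a point of $W_v$ is finitely generated. It is also full, since a non-cyclic maximal abelian subgroup of $G'$ is maximal abelian in $G$. By induction, $H'_v$ is a residual free factor of a finite-index subgroup $K_v\subset G'$. By theorem \ref{Wilton}, we may shrink $K_v$ so that the finite set $W_A\cap W_v$ injects into $Z_v=K_v\backslash G'$.

Let $Z=\bigsqcup_vZ_v$. Let $A$ act on $W_A\subset Z$ as it does in $W$, and on the rest of $Z$ through $A\to C$. Then $Z$ is a finite transitive $G$-set, with a point stabilizer $K$ that contains $H'$. The graph of groups for $K$ is obtained from $H'\backslash T_1$ in two stages. First each $H'_v$ is enlarged to $K_v$. By parts 1 and 2 of lemma \ref{Operations}, $H'$ is a residual free factor of the resulting group. Then a leaf is attached for each $C$-orbit in $Z\sm W_A$.

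Such a leaf has edge group $\langle c'\rangle$ and vertex group $\langle c'\rangle\times E'$, where $E'\cong E$, and the vertex group is the centralizer of $c'$ in $K$. So $\langle c'\rangle$ is maximal abelian in the group built before this leaf is attached. There is a homomorphism $K\to E'$ that is the identity on $E'$ and kills $H'$. So $H'$ contains no $K$-conjugate of a non-trivial element of $E'$. Since $H'$ is full, it therefore contains no $K$-conjugate of $c'$. Applying part 3 of lemma \ref{Operations} to each leaf in turn completes the proof.
\end{pf}

\begin{thm}\label{Pro-free}
A full, finitely generated subgroup $H$ of a limit group $L$ is a residual free factor of a subgroup $K$ of finite index. In particular, $H$ is closed in the pro-free topology on $K$.
\end{thm}
\begin{pf}
Embed $L$ in an ICE group $G$. By theorem \ref{Wilton}, there is a retraction $\rho:G_1\to L$ with $G_1$ of finite index in $G$. Up to conjugacy by $H$, only finitely many non-cyclic maximal abelian subgroups $P_1,\ldots,P_s$ of $G$ meet $H$ non-trivially \cite[theorem 9.1]{Hr}. Each $H\cap P_i$ has finite index in $L\cap P_i$, because $L\cap P_i$ is either cyclic or a non-cyclic maximal abelian subgroup of $L$.

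The group $\rho(G_1\cap P_i)$ centralizes $L\cap P_i$, so it equals $L\cap P_i$. Therefore $(H\cap P_i)\times(P_i\cap\ker\rho)$ has finite index in $P_i$. Apply theorem \ref{Combination} to $P_1,\ldots,P_s$ in turn, adjoining a finite-index subgroup $D_i$ of $P_i\cap\ker\rho$ at the $i$th step. By the structure of the amalgam, each step leaves the intersections with the later $P_j$ unchanged. The result is a subgroup
$$
H^+=\langle H,D_1,\ldots,D_s\rangle
$$
that is full in $G$. Since $\rho(H^+)=H$, we have $H^+\cap L=H$.

By proposition \ref{ICE case}, $H^+$ is a residual free factor of a finite-index subgroup $K^+\subset G$. Let $K=K^+\cap L$, and let $S\subset K\sm H$ be finite. Then $S$ is disjoint from $H^+$, so there is a map $f:K^+\to H^+*F$ that is the identity on $H^+$ and sends $S$ outside $H^+$. The group $H^+$ is obtained from the limit group $H$ by extending centralizers. So there is a retraction $\phi:H^+\to H$ that kills none of the $H^+$-syllables of the elements of $f(S)$ (see, for example, \cite{BK}). By ($*$), the restriction of $(\phi*\mathrm{id})\circ f$ to $K$ is as required.
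\end{pf}

\end{document}
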